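\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\inc}{\mathrm{Inc}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}

\title{Cyclic sieving for exceptional plane partitions by merging labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Mandel and O.~Pechenik (2018) showed that a cyclic sieving conjecture of D.~Rush and X.~Shi (2013) holds at every height for the minuscule poset of type $E_6$, and fails at every height above $4$ in type $E_7$. Their proof rests on a computer determination of the orbits of $625\,042$ tableaux. We prove both statements by hand. In type $E_6$, merging two labels gives an induction on the height. In type $E_7$, one explicit tableau suffices. The affirmative cases of height at most $4$ in type $E_7$ remain a finite machine computation.
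\end{abstract}

\maketitle

\section{Introduction}

A {\bf plane partition} of height at most $k$ over a poset $P$ is an order ideal of $P\times\mathbf k$, where $\mathbf k$ is a $k$-element chain. Let $f_P^k(q)$ count these ideals by size. {\bf Rowmotion} $\Psi$, studied by P.~Cameron and D.~Fon-der-Flaass \cite{CF}, sends an ideal to the ideal generated by the minimal elements of its complement. Following \cite{RSW}, we call $f_P^k$ a {\bf cyclic sieving polynomial} for $\Psi$ if every power $\Psi^e$ has $f_P^k(\zeta^e)$ fixed points, where $\zeta$ is a root of unity of the same order as $\Psi$.

D.~Rush and X.~Shi \cite{RS} proved cyclic sieving for minuscule $P$ and $k\le2$. For the two exceptional minuscule posets, the Cayley--Moufang poset $P_{CM}$ and the Freudenthal poset $P_F$, they predicted more.

\begin{conjecture}[{\cite[Conjecture~11.1]{RS}}]\label{conj}
For $P\in\{P_{CM},P_F\}$ and every $k$, the polynomial $f_P^k$ is a cyclic sieving polynomial for $\Psi$.
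\end{conjecture}

They checked $k\le4$ for $P_{CM}$ and $k\le3$ for $P_F$. H.~Mandel and O.~Pechenik settled the rest.

\begin{theorem}[{\cite[Theorem~1.2]{MP}}]\label{thm:main}
Conjecture~\ref{conj}
\begin{enumerate}
\item[(a)] is true for $P_{CM}$ and every $k$;
\item[(b)] is false for $P_F$ and every $k\ge5$;
\item[(c)] is true for $P_F$ and $k\le4$.
\end{enumerate}
\end{theorem}

We give complete proofs of (a) and (b) that use no computer and no result of \cite{MP}. Together they give the theorem as worded there: the conjecture always holds for $P_{CM}$, and holds for $P_F$ only when $k\le4$. \emph{We have no proof by hand of the converse (c).} For this finite statement we reduce to a check of $27\,114$ tableaux and supply a short program for it. We have not executed the program, and we take the outcome of that check from \cite{MP}.

Like \cite{MP}, we replace rowmotion by $K$-promotion \cite{Pec14,DPS,DSV} and discard unused labels; this \emph{deflation} is their idea, and we reprove what we need in Lemma~\ref{lem:defl}. Our new step is a second reduction, which merges two labels that are both in use. It reduces every orbit over $P_{CM}$ to height at most $1$. It also preserves a count, equal to $176=2^4\cdot11$, which excludes most short orbits at once.

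The proof of the merging step adapts the method of collisions and repairs, which K.~Eriksson and R.~Proctor developed for standard tableaux (see \cite{Pro09}), to slides that can branch. Growth diagrams for increasing tableaux are due to H.~Thomas and A.~Yong \cite{TY}, after S.~Fomin. Deducing periodicity from duality is classical for standard tableaux \cite{Hai,Sta}. Related statements on $K$-rectification in $P_{CM}$ were verified by computer by A.~Buch and M.~Samuel \cite{BS}; we do not use them.

Section~\ref{sec:posets} describes the posets, and Section~\ref{sec:pro} treats $K$-promotion. Section~\ref{sec:merge} contains the merging step, from which Section~\ref{sec:period} obtains the periods over $P_{CM}$. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{The exceptional minuscule posets}\label{sec:posets}

In the diagrams below, a box is covered by its neighbors above and to the right.
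\[
P_{CM}:\ \begin{array}{*8c}
&&&b_4&b_5&\bullet&\bullet&\bullet\\
&&&b_3&a_4&a_5\\
&&b_1&b_2&a_3\\
\bullet&\bullet&\bullet&a_1&a_2
\end{array}
\qquad
P_F:\ \begin{array}{*9c}
&&&&&&&&\bullet\\
&&&&&&&&\bullet\\
&&&&&&&&\bullet\\
&&&&&&&b_9&\bullet\\
&&&&b_5&b_6&b_7&b_8&a_9\\
&&&&b_4&a_5&a_6&a_7&a_8\\
&&&&b_3&a_4&r\\
&&&b_1&b_2&a_3\\
\bullet&\bullet&\bullet&\bullet&a_1&a_2
\end{array}
\]
The dots form the lower and upper {\bf tails}. The boxes $a_s,b_s$ lie at {\bf level} $s$, on the {\bf sides} $a$ and $b$. Ranks run from $1$ to $h$, where $h=11$ for $P_{CM}$ and $h=17$ for $P_F$. Throughout, $m=k+h$. Each poset has an order-reversing involution $x\mapsto x^*$; on $P_{CM}$ it exchanges $a_s$ and $b_{6-s}$. For an ideal $\lambda$, put $\lambda^\vee=P\setminus\lambda^*$.

R.~Proctor's product formula \cite{Pro84} reads
\begin{equation}\label{eq:product}
f_P^k(q)=\prod_{j\in M}\frac{1-q^{m-j}}{1-q^{j+1}},
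\end{equation}
where $M$ is the multiset $[0,10]\uplus[3,7]$ for $P_{CM}$ and $[0,16]\uplus[4,12]\uplus\{8\}$ for $P_F$.

\begin{lemma}\label{lem:values}
Let $m=dn$ with $d>1$, and let $\zeta$ have order $d$. For $P_{CM}$, we have $f_P^k(\zeta)=0$ except in these cases:
\[
\begin{array}{c|cccc}
d&2&4&8&11\\\hline
f_P^k(\zeta)&3\binom n6+14\binom n7+14\binom n8&3\binom n3+6\binom n4&2\binom n2&n
\end{array}
\]
For $P_F$ and $18\le m\le21$, the only nonzero values are $2$ at $(m,d)=(18,3),(18,9)$ and $35$ at $(21,3)$.
\end{lemma}

\begin{proof}
An interval $[\alpha,\beta]$ of $M$ contributes $[d\mid\alpha]-[d\mid\beta+1]$ to the order of vanishing of \eqref{eq:product} at $\zeta$, where brackets denote truth values. For $P_{CM}$ the total is $1+[d\mid3]-[d\mid8]-[d\mid11]$, which is positive unless $d\in\{2,4,8,11\}$. For these $d$, the multisets $-M$ and $M+1$ agree modulo $d$. The nonvanishing factors therefore cancel, leaving $\prod_{d\mid j}(m-j)\big/\prod_{d\mid j+1}(j+1)$. This equals, respectively,
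\[
\tfrac1{2880}n(n-1)(n-2)^2(n-3)^2(n-4)(n-5),\quad \tfrac14n(n-1)^2(n-2),\quad n(n-1),\quad n,
\]
and these are the polynomials in the table. For $P_F$ in the stated range, the order of vanishing is positive unless $d\mid9$, and then the same formula applies.
\end{proof}

\section{Rowmotion and $K$-promotion}\label{sec:pro}

Let $\inc^m(P)$ be the set of {\bf increasing tableaux}, the strictly increasing maps $T:P\to\{1,\dots,m\}$. Suppose $1$ is a label of $T$. The {\bf flow} of $T$ is the smallest set of boxes that contains the minimum of $P$ and contains, with each box, those of its covers that have the least label. In a {\bf slide}, each box of the flow {\bf takes} that least label from those covers, and the maximum of $P$ receives $m+1$. {\bf $K$-promotion} $\partial$ is a slide followed by subtracting $1$ from all labels. If $1$ is not a label, $\partial$ only subtracts $1$.

\begin{proposition}[\cite{DPS,DSV}]\label{prop:equiv}
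For a graded poset $P$ with $h$ ranks, there is a bijection from the ideals of $P\times\mathbf k$ to $\inc^{k+h}(P)$ that carries $\Psi$ to $\partial$.
\end{proposition}

Call $T$ {\bf gapless} if it uses all of $1,\dots,m$. For gapless $T$ it is often convenient to record $u=T-\rk$, which takes values in $[0,k]$. Under $\partial$, a box in the flow takes the least $u$-value of its covers, the maximum keeps the value $k$, and every box outside the flow loses $1$.

For $d\mid j$, let $N(j,d)$ be the number of gapless tableaux in $\inc^j(P)$ fixed by $\partial^{j/d}$.

\begin{lemma}[cf.\ \cite{MP}]\label{lem:defl}
For $d\mid m$, the number of fixed points of $\partial^{m/d}$ on $\inc^m(P)$ is
\[
\sum_{j:\ d\mid j}N(j,d)\binom{m/d}{j/d}.
\]
\end{lemma}

\begin{proof}
A tableau amounts to its set $L$ of labels together with a gapless tableau $T^\flat$ on $j=|L|$ labels. The map $\partial$ rotates $L$ by one step modulo $m$. Flows depend only on the relative order of labels, so $\partial$ promotes $T^\flat$ if $1\in L$ and fixes it otherwise. There are $\binom{m/d}{j/d}$ sets $L$ invariant under $m/d$ steps, and for each of them these steps promote $T^\flat$ exactly $j/d$ times.
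\end{proof}

Now let $T\in\inc^m(P)$ be gapless. We slide repeatedly without subtracting, so that the {\bf old} labels $1,\dots,m$ leave and {\bf new} labels $m+1,m+2,\dots$ enter. The {\bf growth diagram} of $T$ is the array of ideals
\[
\lambda_{i,j}=\{x:(\partial^iT)(x)\le j-i\}\qquad(i\in\mathbb Z,\ i\le j\le i+m).
\]
Thus $\lambda_{i,j}$ holds the labels up to $j$ after $i$ slides. Carry out a slide by moving labels in increasing order. Just before $j+1$ moves, the empty boxes are $\lambda_{i,j}\setminus\lambda_{i+1,j}$, and $j+1$ trades places with the adjacent ones. Hence
\begin{equation}\label{eq:growth}
\lambda_{i,j}\mathbin{\triangle}\lambda_{i+1,j+1}=\{\text{isolated elements of }\lambda_{i,j+1}\setminus\lambda_{i+1,j}\}.
\end{equation}
With the boundary values $\emptyset$ and $P$, this rule determines the array from any one row. The rule is symmetric, so the arrays $(\lambda_{j,i+m}^\vee)$ and $(\lambda_{-i,m-j}^\vee)$ also obey it. The second is the diagram of the {\bf dual} tableau $T^*(x)=m+1-T(x^*)$, so duality reverses orbits.

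Call $T$ {\bf reciprocal} if $\lambda_{j,m}=\lambda_{0,j}^\vee$ for $0\le j\le m$. Let $w(T)$ be the sum of the sizes of the flows in the first $m$ slides. Let $v(T)$ be the number of {\bf visits} by old labels, that is, of pairs of a box and an old label that occupies it at some time.

\begin{lemma}\label{lem:recip}
If $T$ is reciprocal, then $\lambda_{j,i+m}=\lambda_{i,j}^\vee$ for all $i,j$, and $\partial^mT=T$. The tableaux $\partial T$ and $T^*$ are reciprocal, with the same $w$ as $T$. Moreover, $w(T)=2v(T)-|P|$.
\end{lemma}

\begin{proof}
The arrays $(\lambda_{i,j})$ and $(\lambda_{j,i+m}^\vee)$ share a row, so they are equal. Using this twice gives $\partial^mT=T$, and the claims about $\partial T$ and $T^*$ follow from their diagrams.

Next, $x\in\lambda_{i,m+j}\setminus\lambda_{i,m+j-1}$ if and only if $x^*\in\lambda_{j-1,i}\setminus\lambda_{j,i}$. So the label $m+j$ visits $x$ during the first $m$ slides exactly when an old label leaves $x^*$ in the $j$th slide. These slides thus see $2v(T)$ visits in all. Apart from the $|P|$ initial ones, each visit comes from one box of one flow.
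\end{proof}

\section{Merging two labels}\label{sec:merge}

In this section and the next, $P=P_{CM}$ and all tableaux are gapless. Say $T$ has a {\bf peak} if $T(b_1)<T(a_1)$. Then $4$ occurs only at $b_1$ and $5$ only at $a_1$. Lowering every label above $4$ by one gives a gapless tableau $T'$ with one label fewer.

\begin{proposition}\label{prop:merge}
If $T$ has a peak and $T'$ is reciprocal, then $T$ is reciprocal and $v(T)=v(T')$.
\end{proposition}

We will show that five slides of $T$ have the same effect as four slides of $T'$. This needs a lemma about $T'$. Number its slides $t=0,1,2,3$, with flows $\Phi_t$. An inequality between boxes \emph{at time $t$} compares their labels just before slide $t$. We say that side $b$ {\bf leads} at times $0,2$ and side $a$ leads at times $1,3$.

At each level $s\le4$, one box $c_s$ has two covers; these boxes are $a_1,b_2,b_3,a_4$. Call the other box $e_s$. Put $s_0=1$, and let $s_{t+1}$ be the least level $s\ge s_t$ whose condition below holds at time $t$.
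\[
\begin{array}{c|ccccc}
s&1&2&3&4&5\\\hline
b\text{ leads}&b_2<a_2&a_3\le b_3&a_4\le b_4&b_5<a_5&\text{always}\\
a\text{ leads}&b_2\le a_2&a_3<b_3&a_4<b_4&b_5\le a_5&\text{always}
\end{array}
\]
Slide $t$ {\bf passes} the levels $s_t,\dots,s_{t+1}-1$ and {\bf collides} at level $s_{t+1}$. In words, it passes level $s$ when $c_s$ prefers the cover on its own side, with a tie counting as a pass exactly when $e_s$ leads. Consider the condition
\[
R_t(s):\quad c_s\in\Phi_{t+1},\text{ and }e_s\notin\Phi_{t+1}\text{ unless }e_s\text{ leads at time }t.
\]

\begin{lemma}\label{lem:repair}
For $t=0,1,2$, either $s_{t+1}=1$ or $R_t(s_{t+1}-1)$ holds. Moreover, $s_4=5$.
\end{lemma}

\begin{proof}
We argue in order of increasing $t$. The flow $\Phi_0$ contains both boxes of level $s_0$. If $\Phi_t$ contains both boxes of level $s_t$, then it contains both boxes of each level up to $s_{t+1}$, and the last two take the same label. The first assertion then puts these two in $\Phi_{t+1}$. Every inequality below comes from the table or from the following observation.
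\begin{quote}
$(\star)$ Let $z$ cover both boxes $y,y'$ of a level. If $y$ takes from $z$ in slide $t$, then $y'\le y$ at time $t+1$, strictly unless $y'$ also takes from $z$.
\end{quote}

\smallskip\noindent
{\sf (Step 1: passing.)} If slide $t$ passes level $s$, then $c_s\le e_s$ at time $t+1$, with equality only if $e_s$ led at time $t$. For $s=1,2,4$, the box $c_s$ covers every box of the rank below, and $e_s$ covers just one, so $R_t(s)$ holds. For $s=3$, we get $R_t(3)$ provided $R_t(2)$ holds.

\smallskip\noindent
{\sf (Step 2: no second collision at level $2$ or $4$.)} If slide $t$ collides at level $2$, then $a_3\in\Phi_t$, so $b_3\le a_3$ at time $t+1$. Equality requires $a_3=b_3$ at time $t$, in which case $b$ led then and $a$ leads now. So slide $t+1$ passes level $2$. Likewise, a collision at level $4$ gives $a_5\le b_5$, with equality only if $b$ now leads, so slide $t+1$ passes level $4$.

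For the first assertion it remains, with $t\in\{1,2\}$, to prove $R_t(2)$ when $s_t=3$ and $s_{t+1}\le4$, and to prove $R_t(4)$ when $s_t=s_{t+1}=5$.

\smallskip\noindent
{\sf (Step 3: restarting at level $3$.)} If $s_1\ge3$, then Step~1 gives $a_1\in\Phi_1$, and $b_2<a_2$ at time $1$. So $b_1\le a_1$ at time $2$, and $b_1,b_2\in\Phi_2$. This gives $R_1(2)$.

Let $s_2=3$ and $s_1=1$. By Step~1, $\Phi_2$ contains $a_1$ but not $b_1$, and $b_2\le a_2$ at time $2$. So $b_1<a_1$ at time $3$, and $\Phi_3$ contains $b_2$ but not $a_2$. This gives $R_2(2)$.

Let $s_2=3$ and $s_1>1$. Then $a_4\in\Phi_0$. Since $a_4<b_4$ at time $1$, the box $a_4$ did not take from $b_5$ in slide $0$. Hence $a_5\in\Phi_0$, and $b_5\le a_5$ at time $1$. In slide $1$, then, $a_4$ takes from $b_5$ while $b_4\notin\Phi_1$. At time $2$ we have $b_4<a_4$ and $a_5\le b_5$, so $s_3=5$ and nothing is required.

\smallskip\noindent
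{\sf (Step 4: restarting at level $5$.)} Let $s_1\ge4$. By $R_0(3)$, the flow $\Phi_1$ contains $b_3$ but not $a_3$; also $a_4\le b_4$ at time $1$. So $a_3<b_3$ at time $2$, and $\Phi_2$ contains $a_3,a_4$ but not $b_3,b_4$. This gives $R_1(4)$. Since $b_1,b_2\in\Phi_2$ by Step~3, we have $a_1\le b_1$ and $a_2\le b_2$ at time $3$. Hence $a_1,\dots,a_4\in\Phi_3$, giving $R_2(4)$.

Let $s_1\le3$ and $s_2=5$. Steps~1 and~3 give $b_3\in\Phi_2$, and $a_4\le b_4$ at time $2$. So $a_3\le b_3$ at time $3$, and $a_3,a_4\in\Phi_3$. This gives $R_2(4)$.

\smallskip\noindent
{\sf (Step 5: $s_4=5$.)} By Step~2 we may assume $s_3\le3$. We will show that
\begin{equation}\label{eq:last}
a_4\in\Phi_1\cap\Phi_2,\qquad b_4\notin\Phi_1,\qquad a_5<b_5\text{ at time }1.
\end{equation}
Granting this, $b_5<a_5$ at time $2$. Hence $b_4\le a_4$ and $a_5<b_5$ at time $3$, and slide $3$ cannot collide at level $3$ or $4$. By Step~2, the lower levels need attention only if $s_3=1$.

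Suppose $s_2>1$. Then $s_3=3$ by Step~2, and the collision in slide $1$ shows that $\Phi_1$ contains $a_4$ but not $b_4$. As $a_4\le b_4$ at time $2$, the box $a_4$ did not take from $b_5$ in slide $1$. This proves \eqref{eq:last}.

Now suppose $s_1=s_2=1$. Then $\Phi_0$ contains $b_2$ but not $a_2$. Since $b_2\le a_2$ at time $1$, the box $b_2$ did not take from $a_3$. So $\Phi_0$ contains $b_3$ but not $a_3$. There are two cases.
\begin{itemize}
\item If $a_4\in\Phi_0$, then $a_3<b_3$ at time $1$, so $\Phi_1$ contains $b_2,a_3,a_4$ but not $b_3,b_4$. At time $2$ we have $a_2\le b_2$ and $b_3<a_3$. Thus $s_3=3$, and \eqref{eq:last} follows as before.
\item If $a_4\notin\Phi_0$, then $a_4<b_4$ and $a_5<b_5$ at time $1$, so $\Phi_1$ contains $a_4$ but not $b_4$. If $s_3>1$, then $a_4\in\Phi_2$ and we are done. If $s_3=1$, then $b_2<a_2$ at time $2$, so in slide $1$ the box $b_2$ took from $b_3$, which took from $a_4$. Hence $a_3\le b_3$ at time $2$, and $\Phi_2$ contains $b_2,a_3,a_4$ but not $a_2$. This proves \eqref{eq:last}. It also gives $a_2<b_2$ and $b_3\le a_3$ at time $3$, so slide $3$ passes levels $1$ and $2$.\qedhere
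\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:merge}]
Identify the labels $6,\dots,m$ of $T$ with the labels $5,\dots,m-1$ of $T'$, and call them \emph{high}. We claim the following for $t=0,1,2,3$.
\begin{quote}
Slides $0,\dots,t+1$ of $T$ move the high labels as slides $0,\dots,t$ of $T'$ do, with one change. Once slide $t$ has emptied the two boxes of level $s_t$, it is completed first from the leading box and then from the other, rather than from both at once.
\end{quote}
This holds for $t=0$, since slide $0$ of $T$ runs through $b_1$ and slide $1$ through $a_1$.

At a level that slide $t$ passes, each box takes from its own side in either procedure. So the claim persists with $s_{t+1}$ in place of $s_t$. Now let $t\le2$. In $T'$, both boxes of level $s_{t+1}$ take the same high label $\ell$. In $T$, the leading box takes $\ell$, and its slide continues exactly as in $T'$. A slide from the other box $y$ remains to be made, and it gives $y$ a label larger than $\ell$.

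By Lemma~\ref{lem:repair}, $\Phi_{t+1}$ contains the box covered by both boxes of this level, and it contains no box covered by $y$ alone. So the next slides of $T$ and $T'$ agree below this level. In $T'$ the slide then enters both boxes, and in $T$ it enters only the box other than $y$. Since $y$ leads at time $t+1$, this is the claim for $t+1$.

As $s_4=5$, slides $3$ and $4$ of $T$ bring new labels to $a_5$ and $b_5$, in that order. From then on, the old labels of $T$ and $T'$ occupy the same boxes. Writing $\lambda'$ for the diagram of $T'$, we have for $j\ge5$ that
\[
\lambda_{j,m}=\lambda'_{j-1,m-1}=(\lambda'_{0,j-1})^\vee=\lambda_{0,j}^\vee.
\]
The equality $\lambda_{j,m}=\lambda_{0,j}^\vee$ is clear for $j\le3$, and it holds for $j=4$ because $a_5=b_1^*$. So $T$ is reciprocal.

The high labels make three more visits in $T'$ than in $T$, namely the visits of $\ell$ to $y$. The other old labels make $1+2+3+5=11$ visits in $T'$ and $1+2+3+4+4=14$ in $T$. Hence $v(T)=v(T')$.
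\end{proof}

\section{Periods of gapless tableaux}\label{sec:period}

For $m=12$, let $ij$ denote the tableau in which $u$ vanishes exactly on the lower tail and on $a_1,\dots,a_i,b_1,\dots,b_j$. The $15$ gapless tableaux form two cycles:
\begin{equation}\label{eq:cycles}
(10,01,20,14,53,45,54,43,34,23,12,21),\qquad(32,24,13).
\end{equation}

\begin{theorem}\label{thm:period}
Every gapless tableau $T$ on $P_{CM}$ is reciprocal and has $w(T)=176$.
\end{theorem}

\begin{proof}
We induct on $m$. If the orbit of $T$ or of $T^*$ contains a tableau with a peak, we are done by Lemma~\ref{lem:recip} and Proposition~\ref{prop:merge}. So assume neither does.

Then $a_1\le b_1$ at all times. Equality occurs at some time, since $b_1$ cannot avoid the flow forever. If equality were followed by $a_1<b_1$, then $a_1$ would have taken from $a_2$. By $(\star)$ we would next have $b_2\le a_2$, and one step later a peak. So at all times $u(a_1)=u(b_1)=0$, whence $u(b_2)=0$ and $\min(u(a_3),u(b_3))=0$. Dually, $u(a_4)=k=\max(u(a_3),u(b_3))$ at all times.

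Suppose $k\ge2$. Then $u(a_3)$ can never drop by $1$, so $a_3$ is always in the flow and $u(a_3)=k$. Hence $b_2$ never takes from $a_3$, so $a_2$ is always in the flow, and $u(a_2)=k>u(b_2)$. This keeps $a_2$ out of the flow, a contradiction.

For $k=0$ there is one tableau. It is reciprocal, with $w=11\cdot16$. For $k=1$, the tableau $01$ has a peak, so $T$ lies in the $3$-cycle of \eqref{eq:cycles}, and $w=4(14+16+14)$. The array $(\lambda_{j,i+12}^\vee)$ belongs to a gapless tableau of period $3$, hence to some $\partial^cT$. Repeating this operation gives $\partial^{2c}T=\partial^{12}T=T$. So $3\mid c$, and $T$ is reciprocal.
\end{proof}

\begin{proposition}\label{prop:counts}
For $P_{CM}$, the nonzero values of $N(j,d)$ with $d>1$ are
\[
\begin{array}{c|ccccccc}
(j,d)&(12,2)&(14,2)&(16,2)&(12,4)&(16,4)&(16,8)&(11,11)\\\hline
N(j,d)&3&14&14&3&6&2&1
\end{array}
\]
\end{proposition}

\begin{proof}
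If $\partial^{j/d}T=T$, then $d$ divides $w(T)=176$. As $11\le j\le16$, either $d=j=11$ or $d$ is a power of $2$. The case $j=12$ is read from \eqref{eq:cycles}.

Let $j=2n$. The {\bf lower half} of a tableau consists of its labels up to $n$, and the {\bf upper half} consists of the rest. Since $\lambda_{n,2n+i}=\lambda_{i,n}^\vee$, rule \eqref{eq:growth} shows that the upper half of $\partial^nT$ is an injective function $F$ of the lower half of $T$. If $\partial^nT=T$, then $F$ sends the lower half of $T$ to its upper half. Conversely, in that case $T$ and $\partial^nT$ have the same upper half. They then have the same lower half too, because $\partial^{2n}T=T$ and $F$ is injective.

So $N(2n,2)$ counts the gapless fillings with $n$ labels of ideals $\lambda=\lambda^\vee$. There are three such ideals, consisting of the lower tail and $a_1,\dots,a_i,b_1,\dots,b_{5-i}$ for $i=1,2,3$. They have $1,8,5$ fillings for $n=7$ and $2,7,5$ fillings for $n=8$. Thus $N(14,2)=N(16,2)=14$.

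Finally, encode a tableau with $16$ labels by the sides of the labels $4,\dots,13$. The $14$ fixed points of $\partial^8$ form the cycles
\begin{gather*}
(ababababab,\ bababababa),\\
(babbbaaaba,\ abbbaaabab,\ babaabbaba,\ ababbbaaab),\\
(baabbabaab,\ aabbabaabb,\ abbabaabba,\ baababbaab,\\
aabbbbaaba,\ abbbbaaaab,\ babbaaaabb,\ abbaababba).
\end{gather*}
Hence $N(16,4)=6$, $N(16,8)=2$ and $N(16,16)=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Proposition~\ref{prop:equiv}, we may work with $\partial$ on $\inc^m(P)$. The case $k=0$ is trivial. For $k\ge1$, the order of $\partial$ is a multiple of $m$, since $\partial$ rotates the label set $\{1,\dots,h\}$ with period $m$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Theorem~\ref{thm:period} and Lemmas~\ref{lem:recip} and~\ref{lem:defl} give $\partial^m=\mathrm{id}$. So $\partial$ has order $m$, and the identity has $f_P^k(1)$ fixed points. For $d>1$ dividing $m$, substituting Proposition~\ref{prop:counts} into Lemma~\ref{lem:defl} gives exactly the values in Lemma~\ref{lem:values}.
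\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The table follows a gapless tableau $W\in\inc^{22}(P_F)$ through $22$ promotions. Row $i$ lists the $u$-values of $\partial^iW$ on $a_1,\dots,a_9$, on $r$, and on $b_1,\dots,b_9$. The tails have the constant values $0$ and $5$.
\[
\begin{array}{r|ccc@{\qquad}r|ccc}
0&122233345&2&012233444&12&122223345&3&012223455\\
1&012233455&3&122334445&13&012233455&2&122234555\\
2&122334445&3&011223455&14&122224555&3&011123455\\
3&011223335&2&112234555&15&011133445&2&111234555\\
4&112233355&3&011123444&16&111224455&3&011123444\\
5&001122244&2&111234445&17&002233344&2&111234445\\
6&011222445&2&000123344&18&022223445&3&000123344\\
7&000123334&1&001233445&19&011133334&2&001233445\\
8&001113345&3&000122334&20&001223345&3&011122334\\
9&011122234&2&001113345&21&012222234&2&111223345\\
10&001222345&2&011133444&22&122222345&2&012233444\\
11&012223455&2&111222345
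\end{array}
\]
Rows $0$ and $22$ differ at $a_5$, so $\partial^{22}W\ne W$. By Lemma~\ref{lem:defl} with $d=1$, we have $\partial^m\ne\mathrm{id}$ for every $m\ge22$. The order of $\Psi$ therefore exceeds $m$.

Rowmotion on a nonempty poset has no fixed point, since it adds an element to every proper ideal and sends the whole poset to $\emptyset$. Cyclic sieving would thus make $f_P^k$ vanish at a root of unity of order greater than $m$. By \eqref{eq:product}, it has no such zero.
\end{proof}

Part (c) depends on the following finite computation. The gapless tableaux on $P_F$ with at most $21$ labels have these periods:
\begin{equation}\label{eq:data}
\begin{array}{c|c|cc|c|c|cc}
\text{labels}&17&18&18&19&20&21&21\\
\text{period}&1&2&18&19&20&7&21\\\hline
\text{tableaux}&1&2&36&570&4560&21&21924
\end{array}
\end{equation}
These numbers are taken from \cite[Table~2]{MP}. The Python program below, which we have not executed, recomputes them from the definitions.
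{\small
\begin{verbatim}
from collections import Counter
rows = [(1,6),(4,6),(5,7),(5,9),(5,9),(8,9),(9,9),(9,9),(9,9)]
P = [(i,j) for i,(a,b) in enumerate(rows) for j in range(a,b+1)]
up = [[y for y in range(27) if P[y] in ((i+1,j),(i,j+1))] for i,j in P]
down = [[z for z in range(27) if x in up[z]] for x in range(27)]
def pro(T, m):
    S, flow = list(T), {0}
    for x in range(27):
        if x in flow:
            S[x] = min((T[y] for y in up[x]), default=m+1)
            flow |= {y for y in up[x] if T[y] == S[x]}
    return tuple(v-1 for v in S)
def period(T, m):
    n, S = 1, pro(T, m)
    while S != T: n, S = n+1, pro(S, m)
    return n
for m in range(17, 22):
    X = [()]
    for x,(i,j) in enumerate(P):
        X = [T+(v,) for T in X for v in range(
             1+max((T[z] for z in down[x]), default=0), i+j+m-16)]
    print(m, Counter(period(T,m) for T in X if len(set(T)) == m))
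\end{verbatim}}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c), given \eqref{eq:data}]
Each period divides the number of labels, so $\partial^m=\mathrm{id}$ for $m\le21$. For $18\le m\le21$ and $d>1$, the only nonzero terms in Lemma~\ref{lem:defl} come from $N(18,3)=N(18,9)=2$ and $N(21,3)=21$. They give $2$ fixed points at $(m,d)=(18,3),(18,9)$ and $2\binom76+21=35$ at $(21,3)$, in agreement with Lemma~\ref{lem:values}.
\end{proof}

\begin{remark}
The method of Section~\ref{sec:period} cannot prove (c) as it stands, because reciprocity already fails on $P_F$ for $k=4$. In the notation above, the tableau $112223444\ \ 2\ \ 011112344$ has $\lambda_{9,21}\ne\lambda_{0,9}^\vee$.
\end{remark}

\end{document}
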